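\documentclass[11pt,reqno]{article}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\renewcommand{\hat}{\widehat}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\sW}{\mathsf W}

\title{Minimax Reserve Prices from Censored Bids: A Simpler Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A seller who has never observed values below a past reserve must choose a new
reserve for a second-price auction. Under a monotone hazard rate, Marla, Xu, and
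Zhou determined when an optimal reserve is identified. When it is not, they
showed that the minimax-regret reserve is unique, is a function of two
observable numbers, and can be learned from $N$ records with excess regret of
the optimal order $N^{-2/5}$. We give a simpler proof of these results, with the
same hypotheses, the same algorithm, and the same constants in the upper bound.

The proof compares the hidden cumulative hazard with two straight lines through
a single point. This expresses the worst losses from pricing too high and too
low as maxima of explicit integrals over one parameter each. Identification,
uniqueness, and the location of the minimax reserve all follow from seeing where
the two integrands are positive. The same integrals give an explicit hard
instance for the lower bound. As a by-product, the search for a worst-case
distribution drops from two dimensions to one.
\end{abstract}

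\section{Introduction}\label{sec:intro}

A reserve price turns some bidders away, and their values leave with them. The
seller can count these bidders but cannot tell what they would have paid. If a
lower reserve might earn more, the decision has to be made without the data that
would settle it.

Marla, Xu, and Zhou~\cite{mxz} solve this problem for values with a monotone
hazard rate (MHR). They judge a reserve by its largest revenue regret over all
MHR distributions that fit the censored records. Their main result says when
this regret can be zero, which reserve minimizes it otherwise, and how quickly
that reserve can be learned.

\subsection{Computing the worst case first}

The analysis in~\cite{mxz} reduces the hidden part of the distribution, its
\emph{body}, to two constant hazard levels. The worst case is then a maximum
over both levels, and its properties are established by separate arguments. One
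shows that regret is positive and another that the minimizer is unique. Two more
show that the minimum is uniformly sharp and that, at some unspecified instance,
it moves with the observed hazard. This raises a question:
\begin{quote}\itshape
Can the worst case be made explicit enough that these arguments are no longer
needed?
\end{quote}
It can. When two reserves are compared, only the probability of clearing the
\emph{higher} one has to be held fixed. Pushing all lower values as far up or
down as MHR allows then leaves a single free hazard level.

\subsection{Main results}

The main result of~\cite{mxz} is divided among the four theorems of its main
text (Theorems~3.6, 4.2, 4.3, and~5.5). We prove all four, along with the
accompanying Propositions~4.1, 4.4, and~5.6. No result of~\cite{mxz} is assumed.
Beyond elementary analysis and probability, we use only the inequalities of
Hoeffding and Bernstein.

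\paragraph{Identification and minimax pricing}
One comparison (Lemma~\ref{lem:lines}) gives the two integral formulas
in~\eqref{eq:integrals}. Each integrand is positive on an explicit interval and
zero elsewhere. This observation proves the identification criterion, the
uniqueness of the minimax reserve, and a bound on its location all at once
(Theorem~\ref{thm:population}). In particular, we do not need the two specially
constructed distributions and the compactness lemma that prove nonidentification
in~\cite[Appendix~A.3]{mxz}. The conclusion is also slightly stronger: the worst
case is a one-dimensional search, and the lower bound on the reserve improves.

\paragraph{Learning from finite data}
The upper bound (Theorem~\ref{thm:upper}) requires turning a body that fits the
true parameters into one that fits their estimates. In~\cite{mxz} the hazard is
rescaled, then capped and refilled, then interpolated. We tilt the cumulative
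hazard and take one pointwise maximum.

For the lower bound (Theorem~\ref{thm:lower}), our formulas exhibit instances
where the seller faces just two distributions, and only one of the two losses
depends on the observed hazard. The minimax reserve is then the crossing point
of two smooth curves. This replaces the uniform sharpness estimate and the
almost-everywhere differentiability argument of~\cite[Lemmas~B.7 and~B.8]{mxz},
and it names a hard instance for every number of bidders.

\subsection{Related work}

The model, the algorithm, and the theorems are due to Marla et al.~\cite{mxz},
whose proof is the only earlier one we know. We keep several of their tools: the
revenue identities and the Lipschitz bound they imply, the chord replacement
against a higher reserve, the balancing of two directional losses, and the hazard
perturbation in the lower bound. The concentration, projection, and rounding
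steps of the upper bound are also theirs. We include them for completeness and
claim no simplification there. For \emph{regular} distributions, they already
obtain two one-parameter families~\cite[Theorem~C.3]{mxz}. Those families are
not MHR, and our formulas can be viewed as the MHR counterpart of that result.

Comparing MHR distributions with piecewise exponential ones is classical in
reliability theory~\cite{bm}. Allouah et al.~\cite{abb} use such comparisons to
reduce nature's problem to one dimension for a single buyer, where revenue
depends on the distribution only at the posted price. Anunrojwong~\cite{anun}
uses constant hazards to analyze revenue ratios of second-price auctions. The
regret criterion for censored data comes from Bu et al.~\cite{bsw} and Hssaine
and Sinclair~\cite{hs}. The link between revenue and the hazard rate goes back
to Myerson~\cite{myerson}, and the testing step in the lower bound is Le Cam's
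two-point method~\cite[Chapter~2]{tsybakov}.

\subsection{Organization and notation}

Section~\ref{sec:model} sets up the problem. Sections~\ref{sec:population}
and~\ref{sec:learning} state the population and learning results, and
Section~\ref{sec:conclusion} concludes. Appendices~\ref{app:population}
and~\ref{app:learning} give the proofs. We write $(x)_+=\max\{x,0\}$, use
$1/0=\infty$, and let $\|\cdot\|$ be the supremum norm on $[0,\lambda]$.

\section{Model and Objective}\label{sec:model}

\subsection{Censored bids and minimax regret}

Fix $n\ge2$ bidders and a historical reserve $\lambda>0$. All value
distributions $F$ are absolutely continuous on $[0,\infty)$ and have finite
mean. Such an $F$ is \emph{MHR} if its cumulative hazard $H_F=-\log(1-F)$ is
convex. Values are i.i.d.\ from an MHR distribution $G$. A record shows the
value if it is at least $\lambda$, and shows ``no bid'' otherwise. The
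\emph{boundary pair} of $G$ is
\[
 A=H_G(\lambda)\in(0,\infty),\qquad h_0=H_G'(\lambda^+)\in(0,\infty),
\]
and convexity gives $A\le\lambda h_0$. An MHR distribution is \emph{compatible}
if it equals $G$ on $[\lambda,\infty)$. Let $R_F(r)$ be the expected revenue of
the second-price auction with reserve $r$. The worst-case regret and the minimax
regret are
\[
 W_G(r)=\sup_{F\text{ compatible}}\ \sup_{s\ge0}\{R_F(s)-R_F(r)\},
 \qquad \Delta(G)=\inf_{r\ge0}W_G(r).
\]

\subsection{Auction revenue}

At a price with cumulative hazard $z$, each bidder falls short with probability
$p=1-e^{-z}$. The probabilities that exactly one, at least one, and at least two
bidders clear that price are
\[
 k(z)=np^{n-1}(1-p),\qquad P_1(z)=1-p^n,\qquad P_2(z)=P_1(z)-k(z).
\]
Thus $k(0)=0$ and $k>0$ on $(0,\infty)$. Differentiating in $z$ gives
\begin{equation}\label{eq:slopes}
 -P_1'=k\in[0,1],\qquad -P_2'=2\tbinom n2p^{n-2}(1-p)^2\in[0,2].
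\end{equation}
If $V_{(1)}\ge V_{(2)}$ are the two highest values, the seller receives
$r\mathbf 1\{V_{(1)}\ge r\}+(V_{(2)}-r)_+$. With $H=H_F$, it follows that
$R_F(r)=rP_1(H(r))+\int_r^\infty P_2(H(x))\,dx$. The gain
$D_H(r,s)=R_F(s)-R_F(r)$ from moving the reserve from $r$ to $s$ is therefore
\begin{align}
 D_H(r,s)&=sP_1(H(s))-rP_1(H(r))-\int_r^sP_2(H(x))\,dx\label{eq:gap}\\
 &=\int_r^sk(H(x))\bigl(1-xH'(x)\bigr)\,dx.\label{eq:marginal}
\end{align}
The second form comes from differentiating the first, which is locally
absolutely continuous in $s$. Its integrand is read as zero where $F=1$.

\subsection{Feasible bodies}

For any pair with $0\le A\le\lambda h_0$, define the chord $C(x)=Ax/\lambda$,
the truncated tangent $T(x)=(A-h_0(\lambda-x))_+$, and the set of \emph{bodies}
\begin{equation}\label{eq:bodies}
 \cH(A,h_0)=\{H\text{ convex on }[0,\lambda]:\ T\le H\le C\}.
\end{equation}
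At the boundary pair of $G$, these are exactly the restrictions to $[0,\lambda]$
of compatible cumulative hazards. Indeed, a convex cumulative hazard is
nonnegative, below its chord, and above its tangent. Conversely, the bounds
in~\eqref{eq:bodies} force a convex $H$ to be continuous, to run from $(0,0)$ to
$(\lambda,A)$, and to have slopes in $[0,h_0]$. Joining it to the tail of $H_G$
thus gives a compatible distribution.

Formulas~\eqref{eq:gap} and~\eqref{eq:marginal} make sense for every body, so we
may put
\[
 \sW(r;A,h_0)=\sup_{H\in\cH(A,h_0)}\ \max_{0\le s\le\lambda}D_H(r,s),
 \qquad 0\le r\le\lambda.
\]
When $\lambda h_0\ge1$, the integrand in~\eqref{eq:marginal} is nonpositive
above $\lambda$ for every compatible distribution. In that case
\begin{equation}\label{eq:restrict}
 W_G(r)=\sW(r;A,h_0)\quad(r\le\lambda),\qquad
 W_G(r)\ge W_G(\lambda)\quad(r\ge\lambda).
\end{equation}

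\section{Identifiability and the Minimax Reserve under MHR}\label{sec:population}

\subsection{Two lines through one point}

For $0\le a\le A/\lambda\le b\le h_0$, the \emph{two-level body}
\[
 H_{a,b}(x)=\max\{ax,\ A-b(\lambda-x)\}
\]
belongs to $\cH(A,h_0)$. A \emph{break} is a value of $x$ at which its two lines
meet.

Compare a reserve $t$ with a lower one. Revenue at $t$ is unaffected by how the
values below $t$ are distributed, while revenue at the lower reserve rises with
those values. Once $H(t)$ is fixed, the extreme comparisons should therefore come
from the lowest and highest feasible curves on $[0,t]$. These follow the lines
that join $(t,H(t))$ to the two known endpoints of the body.

\begin{lemma}[Two-line comparison]\label{lem:lines}
Let $H\in\cH(A,h_0)$ and $0<t\le\lambda$. Put $a=H(t)/t$ and
$b=(A-H(t))/(\lambda-t)$, with $b=h_0$ if $t=\lambda$. Then
$0\le a\le A/\lambda\le b\le h_0$, we have $H_{a,h_0}(x)=ax$ on $[0,t]$, and
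\[
 D_{H_{0,b}}(v,t)\le D_H(v,t)\le D_{H_{a,h_0}}(v,t)\qquad(0\le v\le t).
\]
\end{lemma}

\subsection{Explicit losses and their balance}

Let $\cD=\{(A,h_0):0<A<\lambda h_0,\ \lambda h_0>1\}$. For a pair in $\cD$ and
$r\in[0,\lambda]$, the worst losses from posting too high and too low are
\[
 L(r)=\sup_{H\in\cH(A,h_0)}\max_{0\le s\le r}D_H(r,s),\qquad
 U(r)=\sup_{H\in\cH(A,h_0)}\max_{r\le s\le\lambda}D_H(r,s).
\]
By Lemma~\ref{lem:lines}, each can be computed along a single line. Write
$\tau_a=(\lambda h_0-A)/(h_0-a)\in(0,\lambda]$ for the break of $H_{a,h_0}$, and
define
\begin{equation}\label{eq:integrals}
 \ell_b(r)=\int_0^rk(H_{0,b}(x))\,(bx-1)_+\,dx,\qquad
 u_a(r)=\int_r^{\max\{r,\tau_a\}}k(ax)\,(1-ax)_+\,dx.
\end{equation}
The two losses turn out to start and stop at the reserves
\[
 r_-=\max\Bigl\{\frac1{h_0},\ \frac\lambda{1+A}\Bigr\},\qquad
 r_+=\min\Bigl\{\lambda,\ \lambda-\frac{A-1}{h_0}\Bigr\}.
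\]

\begin{theorem}[Identification and the minimax reserve]\label{thm:population}
We have $\Delta(G)=0$ if and only if $\lambda h_0\le1$ or $A=\lambda h_0$. When
$\lambda h_0\le1$, each maximizer of $R_G$ on $[\lambda,\infty)$ is optimal for
all compatible distributions. When $(A,h_0)\in\cD$, the following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item On $[0,\lambda]$ we have $W_G=\max\{L,U\}$, where
\[
 L(r)=\max_{A/\lambda\le b\le h_0}\ell_b(r),\qquad
 U(r)=\max_{0\le a\le A/\lambda}u_a(r).
\]
The worst case is attained by a body $H_{0,b}$ or $H_{a,h_0}$.
\item For fixed $r\ne s$ in $[0,\lambda]$, some two-level body maximizes
$D_H(r,s)$ over $\cH(A,h_0)$. It can be chosen with a break at $s$ if $s>r$, and
with a break in $[s,r]$ if $s<r$.
\item Both losses are continuous. $L$ is zero on $[0,r_-]$ and strictly
increasing on $[r_-,\lambda]$. $U$ is strictly decreasing on $[0,r_+]$ and zero
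on $[r_+,\lambda]$.
\item $W_G$ has a unique minimizer $r^\dagger$ on $[0,\infty)$, and
\[
 r_-<r^\dagger<r_+,\qquad L(r^\dagger)=U(r^\dagger)=\Delta(G)>0.
\]
$W_G$ is strictly decreasing on $[0,r^\dagger]$ and strictly increasing on
$[r^\dagger,\lambda]$. Given $n$ and $\lambda$, both $r^\dagger$ and $\Delta(G)$
are functions of $(A,h_0)$ alone, and $\Delta(G)$ is nondecreasing in $h_0$.
\end{enumerate}
\end{theorem}

Part~(i) confines the worst case to two edges of the rectangle of levels
searched in~\cite{mxz}. Part~(iv) raises the bound $r^\dagger>1/h_0$
of~\cite{mxz} whenever $\lambda h_0>1+A$. In all cases
$r_+-1/h_0\le\lambda-A/h_0$. Appendix~\ref{app:population} proves the lemma and
the theorem.

\section{Learning from Censored Bids}\label{sec:learning}

The seller now has $N$ independent records censored at $\lambda$. A record
contains a bid with probability $q=e^{-A}$. If $g$ is the density of $G$, a bid
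has conditional density $\tilde g=g/q$ on $[\lambda,\infty)$.

\begin{assumption}[Smoothness at the boundary]\label{ass:smooth}
For some $\bar w>0$, $\tilde g$ is twice continuously differentiable on
$[\lambda,\lambda+\bar w]$. Let $\bar g$ and $\bar g_2$ bound $\tilde g$ and
$|\tilde g''|$ on this interval.
\end{assumption}

\subsection{The plug-in rule}

Since $h_0=\tilde g(\lambda)$, the boundary hazard can be estimated with a
one-sided kernel. Fix a bounded measurable $K$, supported on $[0,1]$, with
$\int K=1$ and $\int xK(x)\,dx=0$. Put $\bar K=\sup|K|$ and
$\mu_2=\int x^2|K(x)|\,dx$. The $M$-cell histogram estimator of~\cite{mxz} has
weights with $\sum_j\omega_j=1$ and $\sum_j\omega_j(j-\frac12)=0$. It is the
case $K=M\omega_j$ on $[\frac{j-1}M,\frac jM)$, and with that kernel the rule
below is their Algorithm~5.1.

\begin{definition}[Plug-in reserve $\hat r_N$]\label{def:rule}
Fix $m_{\min}\ge1$ and $c_b,c_{\rm g}>0$. Let $Y_1,\dots,Y_m$ be the observed
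bids, and put $\hat A=-\log(m/N)$, $w_N=c_bN^{-1/5}$, and
$\varepsilon_N=c_{\rm g}N^{-1/2}$.
\begin{enumerate}
\item If $m<m_{\min}$, post $\min\{\lambda,\lambda/\hat A\}$ and stop.
\item Set $\hat h=(mw_N)^{-1}\sum_iK((Y_i-\lambda)/w_N)$. Let
$(\bar A,\lambda\bar h)$ be the Euclidean projection of $(\hat A,\lambda\hat h)$
onto $\{(x,y):0\le x\le y,\ y\ge1\}$.
\item If $\bar A=0$ or $\lambda\bar h=1$, post $\lambda$ and stop. If
$\bar A=\lambda\bar h$, post $1/\bar h$ and stop.
\item Place grids on $[0,\lambda]$, $[0,\bar A/\lambda]$, and
$[\bar A/\lambda,\bar h]$, using the fewest equal gaps of length at most
$\varepsilon_N$ and including endpoints. Post the smallest grid reserve that
minimizes $\hat W(r)=\max_{a,b}\max_{0\le s\le\lambda}D_{H_{a,b}}(r,s)$. Here
$a,b$ range over the grid levels, and $H_{a,b}$ is formed with $\bar A$.
\end{enumerate}
\end{definition}

The rule works because an error in the boundary pair changes the worst case by
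at most a proportional amount.

\begin{lemma}[Stability]\label{lem:stability}
If $0\le A\le\lambda h_0$ and $0\le\bar A\le\lambda\bar h$, then
\[
 \|\sW(\cdot\,;A,h_0)-\sW(\cdot\,;\bar A,\bar h)\|
 \le3\lambda\bigl(|A-\bar A|+\lambda|h_0-\bar h|\bigr).
\]
\end{lemma}

The constants in the next theorem are those of~\cite{mxz}:
\begin{gather*}
 \kappa_A=\sqrt2/q,\qquad
 \kappa_h=\tfrac12\mu_2\bar g_2c_b^2+\bar K\sqrt{4\bar g/(qc_b)}+1,\\
 C_\star=6\sqrt2\,\lambda(\kappa_A+\lambda\kappa_h),\qquad
 C_{\rm num}=3\lambda^2+\lambda h_0.
\end{gather*}

\begin{theorem}[Upper bound]\label{thm:upper}
Suppose Assumption~\ref{ass:smooth} holds and $\lambda h_0\ge1$. Let
$\delta\in(0,1)$, put $y=\sqrt{\log(6/\delta)}$, and suppose
\begin{equation}\label{eq:threshold}
 N\ge\max\Bigl\{\frac{2m_{\min}}q,\ \Bigl(\frac{c_b}{\bar w}\Bigr)^5,\
 \frac{2y^2}{q^2},\ \Bigl(\frac{8\bar Ky}{3qc_b}\Bigr)^{5/2}\Bigr\}.
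\end{equation}
Then, with probability at least $1-\delta$,
\[
 W_G(\hat r_N)\le\Delta(G)+C_\star yN^{-2/5}+c_{\rm g}C_{\rm num}N^{-1/2}.
\]
Also $\mathbb E[W_G(\hat r_N)]\le\Delta(G)+O(N^{-2/5})$. Both bounds are uniform
over all such $G$ with common $\bar w,\bar g,\bar g_2$ and with $q$ bounded away
from zero.
\end{theorem}

\subsection{An explicit hard instance}

Take $\lambda=1$. If few values are censored and $h_0$ is just above one, both
maxima in Theorem~\ref{thm:population}(i) occur at endpoints. The chord gives the
worst loss from posting too low, and this loss does not involve $h_0$. The
tangent gives the worst loss from posting too high, and this loss grows with
$h_0$. The seller must therefore estimate $h_0$ to find the point where the two
losses cross.

Put $h_*=1+1/(8n)$. Let $G_0$ have hazard $1/4$ on $[0,1)$ and hazard $h_*+x$ at
$1+x$ for $x\ge0$. Obtain $G_N$ by adding
\begin{equation}\label{eq:bump}
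 v_N(x)=(w-x)_+^3/w,\qquad w=N^{-1/5},
\end{equation}
to the hazard at $1+x$ for $x\ge0$. Let
$\mathcal G_{\rm int}=\{G_0\}\cup\{G_N:N\ge(16n)^{5/2}\}$. For general $\lambda$,
multiply all values by $\lambda$.

\begin{theorem}[Lower bound]\label{thm:lower}
Fix $n\ge2$ and $\lambda>0$. The members of $\mathcal G_{\rm int}$ are MHR,
satisfy Assumption~\ref{ass:smooth} with common constants, and have boundary
pairs in a compact subset of $\cD$. There is $c>0$ such that, for all large $N$,
every possibly randomized reserve $r^\pi$ computed from $N$ records satisfies
\[
 \max_{G\in\{G_0,G_N\}}\mathbb E_G[W_G(r^\pi)-\Delta(G)]\ge cN^{-2/5}.
\]
\end{theorem}

Appendix~\ref{app:learning} proves the three results of this section.

\section{Conclusion}\label{sec:conclusion}

Holding the distribution fixed at only the higher of two reserves turns the MHR
worst case into two one-parameter integrals. The supports of their integrands
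settle the population problem, and their derivatives supply the hard instance
for learning. We have not revisited the supplementary results of~\cite{mxz},
such as the faster rates in the identifiable regime, the selection between
rules, and the extensions beyond MHR.

\appendix

\section{Proofs of the Population Results}\label{app:population}

\begin{proof}[Proof of Lemma~\ref{lem:lines}]
The ranges of $a$ and $b$ follow from $T(t)\le H(t)\le C(t)$. Since $at\ge T(t)$
and $a\le h_0$, we have $H_{a,h_0}(x)=ax$ on $[0,t]$. Convexity and $H\ge T$ give
\[
 H_{0,b}(x)\le H(x)\le ax\qquad(0\le x\le t),
\]
with equality throughout at $x=t$. Because $P_1$ and $P_2$ are nonincreasing,
\eqref{eq:gap} shows that raising $H$ on $[0,t]$, with $H(t)$ fixed, cannot
decrease $D_H(v,t)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:population}]
\emph{The zero-regret cases.} Let $\lambda h_0\le1$. By~\eqref{eq:marginal},
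every compatible $R_F$ is nondecreasing on $[0,\lambda]$. On $[\lambda,\infty)$
it equals $R_G$, which is continuous and is nonincreasing beyond $1/h_0$. Hence
$R_G$ has a maximizer on $[\lambda,\infty)$, and each such maximizer is optimal
for every $F$. If $A=\lambda h_0>1$, then $T=C$, so $G$ is the only compatible
distribution and $1/h_0$ is optimal for it. All other pairs lie in $\cD$, where
it remains to prove (i)--(iv).

\emph{Part (i).} Equation~\eqref{eq:restrict} gives $W_G=\max\{L,U\}$. For
$s<r$, apply Lemma~\ref{lem:lines} at $t=r$ to $D_H(r,s)=-D_H(s,r)$. Using
\eqref{eq:marginal} and $k(0)=0$,
\[
 D_H(r,s)\le D_{H_{0,b}}(r,s)=\int_s^rk(H_{0,b}(x))(bx-1)\,dx\le\ell_b(r).
\]
For $s>r$, apply the lemma at $t=s$. Then $s\le\tau_a$ and
\[
 D_H(r,s)\le D_{H_{a,h_0}}(r,s)=\int_r^sk(ax)(1-ax)\,dx\le u_a(r).
\]
Conversely, $H_{0,b}$ attains $\ell_b(r)$ at $s=\min\{r,1/b\}$, and $H_{a,h_0}$
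attains $u_a(r)$ at $s=\max\{r,\min\{1/a,\tau_a\}\}$. Both integrals
in~\eqref{eq:integrals} are jointly continuous in the reserve and the level.
Thus the maxima over levels are attained, and $L$ and $U$ are continuous.

\emph{Part (ii).} By the lemma, it suffices to maximize $D_H(r,s)$ over
two-level bodies. A maximizer exists because \eqref{eq:gap} is continuous in the
levels. Apply the lemma to it at $t=\max\{r,s\}$, obtaining $a$ and $b$. If
$s>r$, then $H_{a,b}$ has a break at $s$ and agrees on $[0,s]$ with the
maximizer $H_{a,h_0}$. If $s<r$, then $H_{0,b}$ is a maximizer whose break is at
most $r$. If that break is below $s$, raise the first level to $H_{0,b}(s)/s$.
This moves the break to $s$ and changes nothing on $[s,\lambda]$.

\emph{Part (iii).} The integrand of $\ell_b$ is positive exactly when
$x>x_b:=\max\{1/b,\lambda-A/b\}$. So $\ell_b$ is zero up to $x_b$ and strictly
increasing afterwards. Likewise $u_0=0$, and for $a>0$ the function $u_a$ is
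strictly decreasing up to $y_a:=\min\{1/a,\tau_a\}$ and zero afterwards. Since
the maxima in~(i) are attained, $L$ and $U$ have the same shapes, with thresholds
$\min_bx_b$ and $\max_ay_a$.

The two terms of $x_b$ move in opposite directions as $b$ grows and meet at
$b=(1+A)/\lambda$. Hence $\min_bx_b=r_-$. The two terms of $y_a$ also move in
opposite directions, and their ratio $a\tau_a=A-h_0(\lambda-\tau_a)$ rises from
$0$ to $A$. If $A\le1$, then $\max_ay_a=\tau_{A/\lambda}=\lambda$. Otherwise the
maximum occurs at $a\tau_a=1$ and equals $\lambda-(A-1)/h_0$. In both cases it
is $r_+$.

\emph{Part (iv).} On $\cD$ we have $1/h_0<\min\{\lambda,\lambda/A\}$, and
therefore $r_-<\min\{\lambda,\lambda/A\}\le r_+$. By~(iii), $L-U$ is then
continuous and strictly increasing on $[0,\lambda]$, negative at $r_-$, and
positive at $r_+$. It has a single zero $r^\dagger\in(r_-,r_+)$, at which both
losses are positive. Thus $W_G=U$ strictly decreases on $[0,r^\dagger]$, and
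$W_G=L$ strictly increases on $[r^\dagger,\lambda]$. By~\eqref{eq:restrict},
reserves above $\lambda$ are no better than $\lambda$. Finally, $G$ enters
\eqref{eq:bodies} only through $(A,h_0)$, and $\cH(A,h_0)$ grows with $h_0$.
\end{proof}

\section{Proofs of the Learning Results}\label{app:learning}

\subsection{Stability and the upper bound}

\begin{proof}[Proof of Lemma~\ref{lem:stability}]
For any two bodies and $r,s\in[0,\lambda]$, \eqref{eq:slopes} and \eqref{eq:gap}
give
\begin{equation}\label{eq:lip}
 |D_H(r,s)-D_{\bar H}(r,s)|\le(r+s+2|r-s|)\,\|H-\bar H\|\le3\lambda\|H-\bar H\|.
\end{equation}
Let $\bar C$ and $\bar T$ be the chord and tangent of $(\bar A,\bar h)$. Given
$H\in\cH(A,h_0)$, set
\[
 \bar H=\max\{H+\bar C-C,\ \bar T\}.
\]
This function is convex and lies between $\bar T$ and $\bar C$, so
$\bar H\in\cH(\bar A,\bar h)$. Since $H=\max\{H,T\}$,
\[
 \|H-\bar H\|\le\max\{\|C-\bar C\|,\|T-\bar T\|\}
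 \le|A-\bar A|+\lambda|h_0-\bar h|.
\]
Apply \eqref{eq:lip}, take suprema, and exchange the roles of the two pairs.
\end{proof}

We use two standard bounds~\cite[Chapter~2]{blm} on the deviation of an average
of $m$ i.i.d.\ variables from its mean. For $y>0$, each holds with probability at
least $1-2e^{-y^2}$. For variables in $[0,1]$, the deviation is at most
$y/\sqrt{2m}$ (Hoeffding). For variables with variance at most $\sigma^2$ that
stay within $B$ of their mean, it is at most $\sigma y\sqrt{2/m}+2By^2/(3m)$
(Bernstein).

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
\emph{Estimation.} Note that $y>1$ and $2e^{-y^2}=\delta/3$. Except with
probability $\delta/3$, we have $|m/N-q|\le y/\sqrt{2N}\le q/2$. Then
$m\ge Nq/2\ge m_{\min}$ and $|\hat A-A|\le\kappa_AyN^{-1/2}$. Condition on such
an $m$. The bids are i.i.d.\ with density $\tilde g$, and $w_N\le\bar w$. By
Taylor's theorem and the two moment conditions on $K$, the bias of $\hat h$ is at
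most $\frac12\mu_2\bar g_2w_N^2$. Apply Bernstein's inequality with
$\sigma^2=\bar K^2\bar g/w_N$ and $B=2\bar K/w_N$. Except with probability
$\delta/3$,
\[
 |\hat h-h_0|\le\tfrac12\mu_2\bar g_2w_N^2+\bar Ky\sqrt{\frac{2\bar g}{mw_N}}
 +\frac{4\bar Ky^2}{3mw_N}\le\kappa_hyN^{-2/5},
\]
by $mw_N\ge qc_bN^{4/5}/2$ and \eqref{eq:threshold}. The projection is onto a
closed convex set containing $(A,\lambda h_0)$, so it does not increase the
Euclidean error. Hence, with probability at least $1-\delta$,
\[
 \eta:=|\bar A-A|+\lambda|\bar h-h_0|
 \le\sqrt2(\kappa_A+\lambda\kappa_h)yN^{-2/5}.
\]

\emph{Regret.} By \eqref{eq:restrict} and Lemma~\ref{lem:stability}, the function
$\bar W=\sW(\cdot\,;\bar A,\bar h)$ satisfies $\|\bar W-W_G\|\le3\lambda\eta$.
Suppose the rule stops at Step~3. For bodies in $\cH(\bar A,\bar h)$, the
integrand in~\eqref{eq:marginal} is then zero (if $\bar A=0$), nonnegative (if
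$\lambda\bar h=1$), or of the sign of $1-\bar hx$ (if $\bar A=\lambda\bar h$). In
each case $\bar W(\hat r_N)=0$, so $W_G(\hat r_N)\le3\lambda\eta$.

Otherwise $(\bar A,\bar h)\in\cD$, and by Lemma~\ref{lem:lines} the supremum
defining $\bar W$ may be restricted to two-level bodies. Rounding their levels to
the grid moves them by at most $\lambda\varepsilon_N$. So \eqref{eq:lip} gives
$\bar W-3\lambda^2\varepsilon_N\le\hat W\le\bar W$. By~\eqref{eq:marginal},
$W_G$ is $\lambda h_0$-Lipschitz and at most $\lambda^2h_0$ on $[0,\lambda]$. For
a grid reserve $r$ within $\varepsilon_N$ of a minimizer of $W_G$ on
$[0,\lambda]$, the inequality $\hat W(\hat r_N)\le\hat W(r)$ now yields
\[
 W_G(\hat r_N)\le W_G(r)+6\lambda\eta+3\lambda^2\varepsilon_N
 \le\Delta(G)+6\lambda\eta+C_{\rm num}\varepsilon_N.
\]
This proves the high-probability bound.

\emph{Expectation.} Put
$X=W_G(\hat r_N)-\Delta(G)-C_{\rm num}\varepsilon_N\le\lambda^2h_0$ and
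$\gamma=\min\{q/\sqrt2,\ 3qc_b/(8\bar K)\}$. Once $N$ exceeds the first two terms
in~\eqref{eq:threshold}, we have
$\mathbb P(X>C_\star yN^{-2/5})\le6e^{-y^2}$ for $0\le y\le\gamma N^{2/5}$.
(This is trivial when $y^2\le\log6$.) Integrating in $y$ gives
\[
 \mathbb E[X]\le3\sqrt\pi\,C_\star N^{-2/5}+6\lambda^2h_0e^{-\gamma^2N^{4/5}}.
\]
Since $h_0\le\bar g$, all constants and thresholds are uniform as claimed.
\end{proof}

\subsection{The lower bound}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Multiplying values by $\lambda$ multiplies reserves and regrets by $\lambda$, so
take $\lambda=1$. For $N\ge(16n)^{5/2}$ we have $w^2\le1/(16n)$, and in
particular $w\le1/3$. The function~\eqref{eq:bump} is twice continuously
differentiable on $[0,\infty)$, with $0\le v_N\le w^2$, $-1\le v_N'\le0$, and
$0\le v_N''\le6$. Hence all hazards in the class are nondecreasing, and the
conditional densities have common $C^2$ bounds on $[1,2]$. The boundary pairs are
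$(1/4,h_*)$ and $(1/4,h_*+w^2)$, which lie on a compact segment in $\cD$.

\emph{The two losses.} Let $A=1/4$, and write $h$ for a boundary hazard with
$1<h<1+1/(4n)$. We use the identity $k'(z)/k(z)=(n-1)/(e^z-1)-1$. For
$0<z\le1/4$ we have $e^z-1\le1/3$, so the logarithmic derivative of $k(z)(1-z)$
is at least $3-1-\frac43>0$. Thus $u_a$ is largest at $a=1/4$, where $\tau_a=1$.

Next, let $1/b\le x\le1$ and $b\le h$. Then $1-x$, $b(1-x)$, and $bx-1$ all lie
in $[0,1/(4n)]$. Hence $z=\frac14-b(1-x)\ge\frac18$ and $k'(z)/k(z)\le8(n-1)$, so
\begin{equation}\label{eq:db}
 \frac\partial{\partial b}\bigl[k(z)(bx-1)\bigr]
 =k(z)x-k'(z)(1-x)(bx-1)\ge k(z)\Bigl(\frac78-\frac{n-1}{2n^2}\Bigr)>0.
\end{equation}
Thus $\ell_b$ is largest at $b=h$. For $1/h\le r\le1$,
Theorem~\ref{thm:population}(i) becomes
\[
 U(r)=\int_r^1k(x/4)(1-x/4)\,dx,\qquad
 L(r,h)=\int_{1/h}^rk\bigl(\tfrac14-h(1-x)\bigr)(hx-1)\,dx.
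\]
These functions are smooth. For $1/h<r<1$ they satisfy $U'<0$, $\partial_rL>0$,
and, by~\eqref{eq:db}, $\partial_hL>0$. By the implicit function theorem, their
crossing point $r^\dagger(h)\in(1/h,1)$ has a strictly negative derivative in $h$.

The minimax reserves $r_0$ of $G_0$ and $r_N$ of $G_N$ therefore satisfy
$r_0-r_N\sim c_1w^2$ for some $c_1>0$. Let $t_N$ be their midpoint. Apply
Theorem~\ref{thm:population}(iv), \eqref{eq:restrict}, and the mean value theorem
near $(r_0,h_*)$. For some $c_2>0$ and all large $N$,
\begin{equation}\label{eq:separation}
\begin{aligned}
 W_{G_0}(r)-\Delta(G_0)&\ge U(t_N)-U(r_0)\ge c_2w^2&&\text{if }r\le t_N,\\
 W_{G_N}(r)-\Delta(G_N)&\ge L(t_N,h_*+w^2)-L(r_N,h_*+w^2)\ge c_2w^2
 &&\text{if }r>t_N.
\end{aligned}
\end{equation}

\emph{Testing.} Let $Z$ be the likelihood ratio of one record under $G_N$
relative to $G_0$. It equals $1$ at ``no bid'', and at a bid $1+x$ it equals
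\[
 \Bigl(1+\frac{v_N(x)}{h_*+x}\Bigr)\exp\Bigl(-\int_0^xv_N\Bigr).
\]
Since $\int_0^\infty v_N\le w^3$, we have $|Z-1|\le w^2$ for bids in $[1,1+w]$
and $|Z-1|\le w^3$ otherwise. That interval has $G_0$-probability at most $2w$.
As $\mathbb E_{G_0}[Z]=1$, we obtain
$\mathbb E_{G_0}[Z^2]\le1+2w^5+w^6\le1+3/N$. The likelihood ratio of all $N$
records, together with the rule's independent random seed, thus has second moment
at most $e^3$.

For $E=\{r^\pi\le t_N\}$, the Cauchy--Schwarz inequality gives
$\mathbb P_{G_N}(E)^2\le e^3\,\mathbb P_{G_0}(E)$. So either
$\mathbb P_{G_0}(E)\ge e^{-3}/4$ or $\mathbb P_{G_N}(E^c)\ge1/2$. Excess regret
is nonnegative and $w^2=N^{-2/5}$, so \eqref{eq:separation} proves the theorem
with $c=c_2e^{-3}/4$.
\end{proof}

\end{document}
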